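\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Weighted endpoint estimates for radial kernels]{Weighted endpoint estimates for multilinear Bochner--Riesz means and rough radial kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $m$-linear Bochner--Riesz mean at the critical index maps $L^1(w_1)\times\dots\times L^1(w_m)$ into $L^{1/m,\infty}(v)$ for all weights in the multilinear class $A_{(1,\dots,1)}$, in every dimension. In dimensions $n\geq2$ the particular oscillation of its kernel plays no role. The same estimate holds for a kernel $h(|Y|)\Omega(Y/|Y|)|Y|^{-mn}$, with $h$ merely bounded and $\Omega$ Dini continuous, if and only if the integrals of the kernel over annuli are bounded. Both results follow from a sparse bound with $L^1$ averages of all the inputs.
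\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Linear operators of critical size}
Let $n\geq2$. The multiplier $(1-|\xi|^2)_+^{(n-1)/2}$ on $\R^n$ has a kernel of size $|x|^{-n}$ whose gradient decays no faster than the kernel itself. Christ \cite{Christ} showed that the corresponding operator is nevertheless of weak type $(1,1)$. Vargas \cite{Vargas} proved the same on $L^1(w)$ for every $A_1$ weight $w$, and Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO} strengthened this to a sparse bound.

There are two other classical ways to keep the size $|x|^{-n}$ and give up smoothness. One may use a rough angular factor, in which case weak type $(1,1)$ is a theorem of Seeger \cite{Seeger}. One may also insert an arbitrary bounded radial factor, as R. Fefferman \cite{RF} did.

\subsection{Multilinear Bochner--Riesz means}
Let $m\geq2$ and $n\geq1$. For $Y=(y_1,\dots,y_m)\in\R^{mn}$ and $x\in\R^n$, write $x-Y=(x-y_1,\dots,x-y_m)$. A kernel $K$ on $\R^{mn}$ acts on $\vec f=(f_1,\dots,f_m)$ by
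\[T_K(\vec f\,)(x)=\int_{\R^{mn}}K(x-Y)f_1(y_1)\cdots f_m(y_m)\,dY.\]
The critical Bochner--Riesz mean $\mathcal B$ is the operator whose kernel has Fourier transform $(1-|\xi|^2)_+^{(mn-1)/2}$ on $\R^{mn}$. This kernel is
\begin{equation}\label{bessel}
K_{\mathcal B}(Y)=C_{m,n}|Y|^{-mn+\frac12}J_{mn-\frac12}(2\pi|Y|),
\end{equation}
and it has size $|Y|^{-mn}$ at infinity.

The weights appropriate to the endpoint were found by Lerner, Ombrosi, P\'erez, Torres and Trujillo-Gonz\'alez \cite{LOPTT}. Given $\vec w=(w_1,\dots,w_m)$, positive and finite almost everywhere, put $v=(w_1\cdots w_m)^{1/m}$. We say that $\vec w\in A_{(1,\dots,1)}$ if
\[[\vec w]=\sup_Q\Big(\frac1{|Q|}\int_Qv\Big)\prod_{k=1}^m\Big(\operatorname*{ess\,inf}_Qw_k\Big)^{-1/m}<\infty,\]
where the supremum is over cubes. This is exactly the class for which the multilinear maximal operator satisfies
\begin{equation}\label{endpoint}
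\|T(\vec f\,)\|_{L^{1/m,\infty}(v)}\leq C\prod_{k=1}^m\|f_k\|_{L^1(w_k)}.
\end{equation}
It is larger than $A_1\times\dots\times A_1$. For example, it contains $(|x|^{-n},1,\dots,1)$.

Most earlier work on $\mathcal B$ concerns $m=2$. Bernicot, Grafakos, Song and Yan \cite{BGSY} showed that $\mathcal B$ does not map $L^1\times L^1$ into $L^{1/2}$. Jotsaroop, Shrivastava and Shuin \cite{JSS} proved weighted estimates on $L^{p_1}\times L^{p_2}$ with $p_1,p_2>1$. Carro, Luque and S\'anchez-Pascuala reached Orlicz-type spaces close to $L^1$ with weights; see the account in \cite[\S1.2]{CS}. Sparse bounds for bilinear Bochner--Riesz means in a restricted range appear in \cite{CDY}. Recently Choudhary and Shrivastava \cite{CS} proved the unweighted estimate $L^1\times L^1\to L^{1/2,\infty}$. To our knowledge the weighted estimate \eqref{endpoint} for $\mathcal B$, the counterpart of Vargas's theorem, has been open even for $m=2$ and $w_1=w_2\in A_1$.

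\subsection{Endpoint estimates for rough multilinear kernels}
For multilinear Calder\'on--Zygmund operators, \eqref{endpoint} is proved in \cite{GT} without weights and in \cite{LOPTT} with weights. Dini regularity of the kernel suffices \cite{LZ}. Rough angular factors behave differently from the linear case: Honz\'ik \cite{Honzik} found bounded functions $\Omega$ of mean zero for which the kernel $\Omega(Y/|Y|)|Y|^{-mn}$ fails the unweighted estimate.

This leaves the question of rough radial factors. We consider
\begin{equation}\label{radial}
K(Y)=h(|Y|)\,\frac{\Omega(Y/|Y|)}{|Y|^{mn}},\qquad h\in L^\infty(0,\infty),
\end{equation}
and denote by $T_{a,b}$ the operator with kernel $K\one_{\{a<|Y|<b\}}$.

\subsection{Main results}
Throughout, \eqref{endpoint} is understood for $f_k\in L^1\cap L^1(w_k)$, a dense subspace of $L^1(w_k)$.

\begin{theorem}\label{thm:BR}
Let $m\geq2$, $n\geq1$ and $\vec w\in A_{(1,\dots,1)}$. Then $\mathcal B$ satisfies \eqref{endpoint}, with a constant depending only on $m$, $n$ and $[\vec w]$.
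\end{theorem}

\begin{theorem}\label{thm:radial}
Let $m,n\geq2$, and let $K$ be as in \eqref{radial} with $\Omega$ Dini continuous on $\mathbb S^{mn-1}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\sup_{0<a<b<\infty}\big|\int_{a<|Y|<b}K(Y)\,dY\big|<\infty$.
\item[(ii)] The operators $T_{a,b}$ map $L^1\times\dots\times L^1$ into $L^{1/m,\infty}$, uniformly in $a$ and $b$.
\item[(iii)] For each $\vec w\in A_{(1,\dots,1)}$, the operators $T_{a,b}$ satisfy \eqref{endpoint}, uniformly in $a$ and $b$.
\end{enumerate}
\end{theorem}

Some remarks are in order.
\begin{enumerate}
\item For $m=2$ and $w_1=w_2=1$, Theorem \ref{thm:BR} is the theorem of \cite{CS}. We do not use that theorem in the proof.
\item If $\Omega$ has mean zero, then (i) holds for every bounded $h$. So the multilinear versions of R. Fefferman's operators satisfy the endpoint estimate, in contrast with \cite{Honzik}. To our knowledge this is new even for $m=2$ without weights.
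\item Taking $\Omega=1$ shows that, for radial kernels, the bound $|K(Y)|\leq C|Y|^{-mn}$ and the necessary condition (i) are enough. No smoothness or oscillation is required. Examples include $e^{i|Y|^\gamma}|Y|^{-mn}\one_{\{|Y|^\gamma>1\}}$ for all real $\gamma\neq0$. By Fatou's lemma the estimates pass to principal values whenever these exist almost everywhere.
\item Both theorems come from a sparse bound, Theorem \ref{thm:sparse}, which is a multilinear counterpart of the Bochner--Riesz bound in \cite{CCDO}.
\item We do not decide whether Theorem \ref{thm:radial} holds for $n=1$. In that dimension our proof covers the factors $h(r)=e^{i\lambda r}$, which is enough for Theorem \ref{thm:BR}.
\end{enumerate}

\subsection{Strategy of the proof}
The argument has four steps.
\begin{enumerate}
\item A stopping time in the style of \cite{CCDO} reduces the sparse bound to a local $L^q$ estimate for all finite $q$. We decompose all the inputs on one common family of cubes.
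\item In each bad term we use the cancellation of only one input. The others enter only through their local masses.
\item We split each dyadic piece of the kernel into a small part, a smooth part, a part with thin support and a main part. The main part is estimated in $L^2$ through correlation kernels, which is Christ's method \cite{Christ}. Correlations integrated over the diagonal, together with an $L^1$ estimate for nearby inputs, were used for the bilinear Bochner--Riesz kernel in \cite{CS}.
\item Stationary phase is not available for a rough $h$. Instead we use that $x\mapsto h(|x-Y|)$ is constant on the spheres centered at the barycenter of $y_1,\dots,y_m$. For $n\geq2$, two such families of spheres with different centers are transversal away from a line. We integrate by parts along a vector field tangent to one family, so $h$ is never differentiated.
\end{enumerate}

\subsection*{Organization of the paper}
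Section \ref{sec:sparse} states the sparse bound and derives both theorems from it. Section \ref{sec:CZ} reduces the sparse bound to Propositions \ref{prop:good} and \ref{prop:bad}, which are proved in Sections \ref{sec:good} and \ref{sec:bad}. The kernel estimates used there are proved in Section \ref{sec:kernel}.

\section{Reduction to a sparse bound}\label{sec:sparse}

We write $\ell(Q)$ for the side length of a cube, $\av{f}_{Q,r}=(|Q|^{-1}\int_Q|f|^r)^{1/r}$ and $\av f_Q=\av f_{Q,1}$. The uncentered maximal operator over cubes is denoted by $M$. A family $\cS$ of cubes is \emph{sparse} if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\cS$, with $|E_Q|\geq|Q|/2$. We use the Littlewood--Paley, Fefferman--Stein and reverse H\"older inequalities and van der Corput's lemma as in \cite{Stein}.

Fix a nondecreasing function $\omega\geq0$ with $\int_0^1\omega(t)\,dt/t<\infty$.

\begin{definition}\label{def:adm}
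A family $(K_j)_{j\in\Z}$ with finitely many nonzero members is \emph{admissible} if
\[K_j(Y)=2^{-mnj}H_j(|2^{-j}Y|^2)\,a_j(2^{-j}Y)\]
and the following conditions hold.
\begin{enumerate}
\item[(A1)] $H_j$ is measurable on $\R$ and $|H_j|\leq1$. The function $a_j$ is supported in $\{\frac18\leq|Y|\leq\frac12\}$, with $|a_j|\leq1$ and $|a_j(Y)-a_j(Y')|\leq\omega(|Y-Y'|)$.
\item[(A2)] $\big|\sum_{J\leq j\leq J'}\int K_j\big|\leq1$ for all $J\leq J'$.
\item[(A3)] If $n=1$, there is $\lambda\in\R$ such that $H_j(u)=e^{i\lambda2^j\sqrt u}$ for all $j$ and all $u\geq0$.
\end{enumerate}
We put $T_j=T_{K_j}$ and $T=\sum_jT_j$.
\end{definition}

Implicit constants may depend on $m$, $n$, $\omega$ and the exponents involved, but on no other feature of the family.

\begin{theorem}\label{thm:sparse}
Let $(K_j)$ be admissible and let $f_1,\dots,f_m\in L^1(\R^n)$. There is a sparse family $\cS$ such that, for all $0<p\leq1<r<\infty$ and all measurable $\varphi\geq0$,
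\[\int|T(\vec f\,)|^p\varphi\lesssim\sum_{Q\in\cS}|Q|\,\av\varphi_{3Q,r}\prod_{k=1}^m\av{f_k}_{3Q}^p.\]
\end{theorem}

We assume this for now. The next deduction follows a known pattern from the linear theory; compare \cite{FN}.

\begin{corollary}\label{cor:weight}
If $(K_j)$ is admissible and $\vec w\in A_{(1,\dots,1)}$, then $T$ satisfies \eqref{endpoint} with a constant depending only on $m$, $n$, $\omega$ and $[\vec w]$.
\end{corollary}

\begin{proof}
Constants here may depend on $[\vec w]$. Normalize $\|f_k\|_{L^1(w_k)}=1$ and put $F=\sum_k|f_k|w_k$. The definition of $[\vec w]$ shows that $v\in A_1$, and that for every cube $Q$
\begin{equation}\label{wt1}
\prod_k\av{f_k}_Q^{1/m}\leq\frac{[\vec w]}{v(Q)}\prod_k\Big(\int_Q|f_k|w_k\Big)^{1/m}\lesssim\frac1{v(Q)}\int_QF.
\end{equation}
Choose $r>1$ such that $\av v_{Q,2r-1}\lesssim\av v_Q$ for all $Q$. For any measurable set $G$, the Cauchy--Schwarz inequality gives
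\begin{equation}\label{wt2}
\av{v\one_G}_{Q,r}\lesssim\av v_Q\Big(\frac{v(G\cap Q)}{v(Q)}\Big)^{1/(2r)}.
\end{equation}
Let $Nu(x)=\sup_{Q\ni x}v(Q)^{-1}\int_Q|u|$. Since $v$ is doubling,
\[v(\{NF>t\})\lesssim t^{-1},\qquad\|N(v\one_G)\|_{L^2(v)}\lesssim v(G)^{1/2}.\]

Let $\tau>0$ and $E\subset\{|T(\vec f\,)|>\tau\}$ with $0<v(E)<\infty$. Put $G=E\setminus\{NF>C/v(E)\}$, with $C$ so large that $v(G)\geq v(E)/2$. Apply Theorem \ref{thm:sparse} with $p=1/m$ and $\varphi=v\one_G$. Only cubes for which $3Q$ meets $G$ contribute, and for these $v(3Q)^{-1}\int_{3Q}F\leq C/v(E)$. Also $v(3Q)\lesssim v(E_Q)$, because $v\in A_1$. Set $u=\min\{NF,C/v(E)\}$. By \eqref{wt1} and \eqref{wt2},
\[\tau^{1/m}v(E)\lesssim\int u\,\big(N(v\one_G)\big)^{1/(2r)}\,v\lesssim\|u\|_{L^{(4r)'}(v)}\,v(E)^{1/(4r)}.\]
Integrating the distribution function gives $\|u\|_{L^{(4r)'}(v)}\lesssim v(E)^{-1/(4r)}$. Hence $\tau^{1/m}v(E)\lesssim1$, which is \eqref{endpoint}.
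\end{proof}

Let $\psi_0$ be smooth and nonincreasing, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Put $\psi(t)=\psi_0(t)-\psi_0(2t)$.

\begin{proof}[Proof of Theorem \ref{thm:BR}]
The Bessel function in \eqref{bessel} has half-integer order. Thus there are polynomials $p_\pm$ such that
\[K_{\mathcal B}(Y)=|Y|^{-mn}\sum_\pm e^{\pm2\pi i|Y|}p_\pm(|Y|^{-1}).\]
For $j\geq3$, the function $\psi(2^{-j}|Y|)K_{\mathcal B}(Y)$ is therefore a sum of two kernels of the form in Definition \ref{def:adm}, with $\lambda=\pm2\pi$ and uniformly smooth $a_j$. Each has integral $O(2^{-j})$, by integration by parts in $|Y|$. For $j\leq2$ we take $H_j=1$. Since $K_{\mathcal B}$ is smooth, the $a_j$ are again uniformly smooth, and the integrals are $O(2^{mnj})$.

So the kernels $\sum_{|j|\leq J}\psi(2^{-j}|Y|)K_{\mathcal B}(Y)$ come from three admissible families, up to a fixed constant factor. They converge boundedly to $K_{\mathcal B}$ almost everywhere as $J\to\infty$. The result follows from Corollary \ref{cor:weight} and Fatou's lemma.
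\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
Clearly (iii) implies (ii). If every $f_k$ is the indicator of $B(0,2b)$, then $T_{a,b}(\vec f\,)=\int_{a<|Y|<b}K$ on $B(0,b)$. Hence (ii) implies (i).

Assume (i), and let $K_j(Y)=\psi(2^{-j}|Y|)K(Y)\one_{\{a<|Y|<b\}}$. We absorb $h$ and the sharp cutoff into $H_j$. Then (A1) holds up to a constant, with a Dini modulus determined by $\Omega$. The function $\sum_{J\leq j\leq J'}\psi(2^{-j}t)$ has total variation at most $2$, so (i) and integration by parts in $t=|Y|$ give (A2) up to a constant. Corollary \ref{cor:weight} now gives (iii).
\end{proof}

\section{Calder\'on--Zygmund decomposition}\label{sec:CZ}

All kernels at scale $j$ in this paper are supported in $\{|Y|\leq\frac23\,2^j\}$. Suppose that one input vanishes outside a cube $R$ with $\ell(R)=2^j$. Then the output vanishes outside $3R$, and it depends only on the restrictions of the other inputs to $3R$. For dyadic cubes $R$ and $Q$, define
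\[T_R(\vec u)=T_j(u_1\one_R,u_2,\dots,u_m)\quad\text{if }\ell(R)=2^j,\qquad T^Q=\sum_{R\subset Q}T_R.\]

Fix a dyadic cube $Q_0$. Suppose that each $f_k$ vanishes outside $3Q_0$ and that $\av{f_k}_{3Q_0}=1$. Put $F=\sum_k|f_k|$. Let $\cQ$ be the family of maximal dyadic cubes $Q\subset3Q_0$ with $\ell(Q)\leq\ell(Q_0)$ and $\av F_{3Q}>\Lambda$. We fix $\Lambda=\Lambda(m,n)$ so large that
\[\sum_{Q\in\cQ}|Q|\leq|\{MF>\Lambda\}|\leq\tfrac12|Q_0|.\]
Let $\cT$ be the family of dyadic cubes $R\subset Q_0$ that lie in no member of $\cQ$. Then
\begin{equation}\label{recursion}
T^{Q_0}=\sum_{R\in\cT}T_R+\sum_{Q\in\cQ,\ Q\subset Q_0}T^Q.
\end{equation}

\begin{proposition}\label{prop:local}
For $2\leq q<\infty$,
\[\Big\|\sum_{R\in\cT}T_R(\vec f\,)\Big\|_q\lesssim|Q_0|^{1/q}.\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
For general $\vec f$, restrict the inputs to $3Q_0$ and normalize them; if one of them vanishes there, then $T^{Q_0}(\vec f\,)=0$. We use \eqref{recursion}, the subadditivity of $t^p$, H\"older's inequality and Proposition \ref{prop:local} with $q=\max\{2,r'\}$. This gives
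\[\int|T^{Q_0}(\vec f\,)|^p\varphi\leq C|Q_0|\av\varphi_{3Q_0,r}\prod_k\av{f_k}_{3Q_0}^p+\sum_{Q\in\cQ,\ Q\subset Q_0}\int|T^Q(\vec f\,)|^p\varphi.\]
Choose $J$ with $K_j=0$ for $j>J$, so that $T=\sum_{\ell(Q_0)=2^J}T^{Q_0}$. Iterate the inequality, starting from each of these cubes. The process stops because $T^Q=0$ for all sufficiently small $Q$. The cubes that occur form a sparse family.
\end{proof}

We turn to Proposition \ref{prop:local}. For $Q\in\cQ$ let $b_{k,Q}=(f_k-|Q|^{-1}\int_Qf_k)\one_Q$. Put $b_k=\sum_Qb_{k,Q}$ and $g_k=f_k-b_k$. The stopping rule gives
\begin{gather}
\|g_k\|_\infty\lesssim1,\qquad\int b_{k,Q}=0,\qquad\|b_{k,Q}\|_1\lesssim|Q|,\nonumber\\
\int_{3R}(F+1)\lesssim|R|\qquad(R\in\cT),\label{mass}\\
\int_{B(y,t)}(F+1)\lesssim(t+\ell(Q))^n\qquad(y\in Q\in\cQ,\ t>0).\label{ball}
\end{gather}
For \eqref{ball}, use a strict ancestor $R$ of $Q$ with $t\leq\ell(R)\lesssim t+\ell(Q)$. If $\ell(R)\leq\ell(Q_0)$, then $\av F_{3R}\leq\Lambda$ by maximality. Otherwise use $\int F\lesssim|Q_0|$. Note that $|f_k|$, $|g_k|$ and $|b_k|$ are all $O(F+1)$.

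We will use the following fact twice. If $u_Q$, $Q\in\cQ$, vanishes outside $5Q$ and $\|u_Q\|_{2q}\lesssim|Q|^{1/(2q)}$, then
\begin{equation}\label{sum}
\Big\|\sum_{Q\in\cQ}u_Q\Big\|_q\lesssim|Q_0|^{1/q}.
\end{equation}
Indeed, with $p_0=(2q)'<q'$ we have $|\int u_Q\varphi|\lesssim\int_Q(M|\varphi|^{p_0})^{1/p_0}$. The sum over $Q$ is $O(|Q_0|^{1/q}\|\varphi\|_{q'})$ by the maximal theorem.

Now write
\begin{equation}\label{expand}
T_R(\vec f\,)=T_R(\vec g\,)+\sum_{i=1}^mT_R(g_1,\dots,g_{i-1},b_i,f_{i+1},\dots,f_m).
\end{equation}

\subsection*{The good term}
Here we need a bound for bounded inputs.

\begin{proposition}\label{prop:good}
Let $(K_j)$ be admissible and $2\leq q<\infty$. If $u_1,\dots,u_m$ are bounded by $1$ and vanish outside a cube $Q$, then $\|T(\vec u)\|_q\lesssim|Q|^{1/q}$.
\end{proposition}

The family $(K_j)_{2^j\leq\ell(Q)}$ is admissible, so $\|T^Q(\vec g\,)\|_q\lesssim|Q|^{1/q}$ for every dyadic $Q$ and every finite $q\geq2$. By \eqref{recursion} and \eqref{sum}, the sum $\sum_{R\in\cT}T_R(\vec g\,)$ satisfies the required bound.

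\subsection*{Bad terms with large cubes}
Fix $i$ in \eqref{expand}, and consider the contribution of those $b_{i,Q}$ with $\ell(Q)\geq\ell(R)$. If $i=1$ it vanishes, since $R\in\cT$. If $i\geq2$, it is $O(\one_{3R})$ by \eqref{mass}, and it vanishes unless $R$ is adjacent to some $Q\in\cQ$ with $\ell(Q)\geq\ell(R)$.

Let $u_Q$ be the sum of $\one_{3R}$ over the dyadic cubes $R$ adjacent to $Q$ with $\ell(R)\leq\ell(Q)$. Those of side $2^{-a}\ell(Q)$ have total measure $O(2^{-a}|Q|)$, and their triples have bounded overlap. Summing over $a\geq0$ gives $\|u_Q\|_{2q}\lesssim|Q|^{1/(2q)}$, so \eqref{sum} applies.

\subsection*{Bad terms with small cubes}
For $s\geq1$ and $R\in\cT$, let $\cQ_R$ consist of the cubes $Q\in\cQ$ with $\ell(Q)=2^{-s}\ell(R)$ that lie in $R$ if $i=1$, and in $3R$ if $i\geq2$. Put
\[\beta_R=\sum_{Q\in\cQ_R}b_{i,Q},\qquad U_R=T_R(g_1,\dots,g_{i-1},\beta_R,f_{i+1},\dots,f_m).\]
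We suppress the dependence on $i$ and $s$. Let
\[\delta_s=\delta_02^{-s/12},\]
where $\delta_0=\delta_0(m,n)$ is the constant in Lemma \ref{lem:split} below.

\begin{proposition}\label{prop:bad}
For $2\leq q<\infty$ there is $\kappa>0$ such that
\[\Big\|\sum_{R\in\cT}U_R\Big\|_q\lesssim\big(\omega(\delta_s)+\delta_s^\kappa\big)|Q_0|^{1/q}.\]
\end{proposition}

The right side is summable in $s$ by the Dini condition. Thus Proposition \ref{prop:local} follows from Propositions \ref{prop:good} and \ref{prop:bad}.

\section{The estimate for bounded functions}\label{sec:good}

For $Y\in\R^{mn}$ define
\[c(Y)=\frac1m\sum_ky_k,\qquad\rho(Y)=\Big(\sum_k|y_k-c(Y)|^2\Big)^{1/2}.\]
Then $c(x-Y)=x-c(Y)$, $\rho(x-Y)=\rho(Y)$ and
\begin{equation}\label{pyth}
|x-Y|^2=m|x-c(Y)|^2+\rho(Y)^2.
\end{equation}
Both remaining propositions rest on the next lemma, whose proof is given in Section \ref{sec:kernel}.

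\begin{lemma}\label{lem:split}
There is $\delta_0\in(0,\frac1{40}]$ such that, for $0<\delta\leq\delta_0$, an admissible family can be written as $K_j=K_j^0+K_j^1+K_j^2+K_j^3$. Each piece is $O(2^{-mnj})$ and is supported in $\{\frac1{10}2^j\leq|Y|\leq\frac23\,2^j\}$. Moreover:
\begin{enumerate}
\item[(a)] $|K_j^0|\lesssim\omega(\delta)2^{-mnj}$.
\item[(b)] $K_j^1$ is Lipschitz and $|\nabla K_j^1|\lesssim\delta^{-11}2^{-(mn+1)j}$.
\item[(c)] $K_j^2(Y)=0$ unless $\min\{|c(Y)|,\rho(Y)\}\leq2\delta2^j$.
\item[(d)] Suppose either that $j'=j$ and $|c(Y)-c(Y')|\geq\delta2^j$, or that $2^{j'}\leq\delta^32^j$. Then
\[\Big|\int_{\R^n}K_j^3(x-Y)\overline{K_{j'}^3(x-Y')}\,dx\Big|\lesssim\delta\,2^{-mnj}2^{-(m-1)nj'}.\]
\end{enumerate}
\end{lemma}

We always take $\delta=\delta_s$, so that $2^{-s}\delta^{-11}\lesssim\delta$. Let $T_j^a$ be the operator with kernel $K_j^a$, and let $T_j'=T_j-T_j^0$.

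If $Y$ and $Y'$ differ only in the $i$th entry, then $|c(Y)-c(Y')|=|y_i-y_i'|/m$. Hence (d) and the size of $K_j^3$ show that, for fixed $y_k$, $k\neq i$,
\begin{equation}\label{diag}
\begin{split}
&\Big\|\int K_j^3(\cdot-Y)\beta(y_i)\,dy_i\Big\|_2^2\\
&\qquad\lesssim2^{(1-2m)nj}\iint\big(\delta+\one_{\{|y-y'|\leq m\delta2^j\}}\big)|\beta(y)||\beta(y')|\,dy\,dy'.
\end{split}
\end{equation}

\begin{lemma}\label{lem:single}
Let $i\neq l$. Suppose that $u_i\in L^2$ has Fourier support in $\{|\xi|\geq2^{s-j-1}\}$, and that $\|u_k\|_\infty\lesssim1$ for $k\neq i,l$. Then
\[\|T_j'(\vec u)\|_2\lesssim\delta^{1/2}\|u_i\|_2\|u_l\|_\infty,\qquad\|T_j'(\vec u)\|_1\lesssim\delta^{1/2}\|u_i\|_2\|u_l\|_2.\]
\end{lemma}

\begin{proof}
Write $u_i=2^{j-s}\operatorname{div}U$ with $\|U\|_2\lesssim\|u_i\|_2$. In $T_j^1$, integration by parts replaces $u_i$ by $U$ and the kernel by $2^{j-s}\nabla_{y_i}K_j^1$, which is $O(\delta2^{-mnj})$.

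Let $A$ be a component of this new kernel, or $K_j^2$, or $K_j^3$. We claim that if the $i$th input $\beta$ vanishes outside a cube $R$ of side $2^j$, then
\begin{equation}\label{localL2}
\|T_A(u_1,\dots,\beta,\dots,u_m)\|_2\lesssim\delta^{1/2}|R|^{-1/2}\|\beta\|_2\|u_l\one_{3R}\|_2.
\end{equation}
In the first two cases $\|A\|_2^2\lesssim\delta|R|^{-m}$; for $K_j^2$ this follows from (c). By the Cauchy--Schwarz inequality the output is $O(\delta^{1/2}|R|^{-1}\|\beta\|_2\|u_l\one_{3R}\|_2)$ on $3R$, which gives \eqref{localL2}.

For $K_j^3$, Schur's test bounds the right side of \eqref{diag} by $C\delta|R|^{2-2m}\|\beta\|_2^2$. We apply Minkowski's inequality in the remaining variables and use
\[\prod_{k\neq i}\|u_k\one_{3R}\|_1\lesssim|R|^{m-\frac32}\|u_l\one_{3R}\|_2.\]
This again gives \eqref{localL2}.

Finally, split $u_i$ and $U$ over the dyadic cubes $R$ of side $2^j$. The outputs are supported in the cubes $3R$, which have bounded overlap. Summing \eqref{localL2} gives the first estimate. The second follows in the same way, using the Cauchy--Schwarz inequality on $3R$ and in the sum over $R$.
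\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good}]
Let $\eta$ be smooth on $\R^n$, with $\eta=1$ for $|\xi|\leq1$ and $\eta=0$ for $|\xi|\geq2$. Let $P_t$ have multiplier $\eta(2^t\xi)$, and put $\Delta_t=P_t-P_{t+1}$. By telescoping, $T_j(\vec u)$ equals $T_j(P_ju_1,\dots,P_ju_m)$ plus
\begin{equation}\label{tele}
\sum_{s\geq1}\sum_{i=1}^mT_j(P_{t+1}u_1,\dots,P_{t+1}u_{i-1},\Delta_tu_i,P_tu_{i+1},\dots,P_tu_m),\qquad t=j-s.
\end{equation}

\medskip
\noindent\textit{Low frequencies.}
The operator $\sum_jT_j(P_ju_1,\dots,P_ju_m)$ has symbol
\[\sigma(\xi)=\sum_j\sigma_j(2^j\xi),\qquad\sigma_j(\xi)=\widehat{K_j}(2^{-j}\xi)\prod_k\eta(\xi_k).\]
The $\sigma_j$ are uniformly smooth, are supported in $\{|\xi|\leq2\sqrt m\}$, and satisfy $\sigma_j(0)=\int K_j$. Only the $j$ with $2^j|\xi|\leq2\sqrt m$ contribute to $\sigma(\xi)$. So (A2) and the bound $|\sigma_j(2^j\xi)-\sigma_j(0)|\lesssim2^j|\xi|$ give $|\sigma|\lesssim1$. Termwise differentiation gives $|\partial^\alpha\sigma(\xi)|\lesssim_\alpha|\xi|^{-|\alpha|}$. By the Coifman--Meyer theorem \cite{CM,GT}, such a symbol defines a bounded operator from $L^{mq}\times\dots\times L^{mq}$ to $L^q$. This gives the desired bound for this term.

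\medskip
\noindent\textit{High frequencies.}
Fix $s$ and $i$ in \eqref{tele}, and fix an integer $N$ with $2^N\geq8m$. In each position other than $i$, write the operator as $P_{t+N}+\Delta_t'$, where $\Delta_t'$ is $P_t-P_{t+N}$ or $P_{t+1}-P_{t+N}$. On expanding we obtain two kinds of terms. In both we use the pointwise bound
\begin{equation}\label{trivial}
|T_j'(\vec u)|\lesssim\prod_kMu_k,
\end{equation}
which holds for $T_j^0$ with an extra factor $\omega(\delta)$.

In the first kind, all positions other than $i$ carry $P_{t+N}$. The output at scale $j$ then has Fourier support in $\{2^{-t-2}\leq|\xi|\leq2^{2-t}\}$, whichever kernel is used. Regard the sum over $j$ as a linear operator in $u_i$. By \eqref{trivial} and the Littlewood--Paley and Fefferman--Stein inequalities, the $T_j^0$ part has norm $O(\omega(\delta))$ on $L^q$, and the $T_j'$ part has norm $O(1)$ on $L^{2q}$. By Lemma \ref{lem:single} and Plancherel's theorem, the $T_j'$ part has norm $O(\delta^{1/2})$ on $L^2$. Interpolation gives it norm $O(\delta^\kappa)$ on $L^q$, for some $\kappa>0$.

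In the second kind, some position $l\neq i$ carries $\Delta_t'$. Regard the sum over $j$ as a bilinear operator in $(u_i,u_l)$. By \eqref{trivial}, its $T_j'$ part is bounded by
\[C\Big(\sum_t(M\Delta_tu_i)^2\Big)^{1/2}\Big(\sum_t(M\Delta_t'u_l)^2\Big)^{1/2}.\]
So this part has norm $O(1)$ from $L^{4q}\times L^{4q}$ to $L^{2q}$. In the same way, the $T_j^0$ part has norm $O(\omega(\delta))$ from $L^{2q}\times L^{2q}$ to $L^q$. By Lemma \ref{lem:single} and the Cauchy--Schwarz inequality in $j$, the $T_j'$ part has norm $O(\delta^{1/2})$ from $L^2\times L^2$ to $L^1$. Bilinear interpolation gives it norm $O(\delta^\kappa)$ from $L^{2q}\times L^{2q}$ to $L^q$.

Thus the terms with a given $s$ have $L^q$ norm $O\big((\omega(\delta_s)+\delta_s^\kappa)|Q|^{1/q}\big)$. Summing over $s$ finishes the proof.
\end{proof}

\section{The estimate for the bad terms}\label{sec:bad}

\begin{proof}[Proof of Proposition \ref{prop:bad}]
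Put $\delta=\delta_s$ and
\[\theta_R=\frac1{|R|}\sum_{Q\in\cQ_R}|Q|\leq3^n.\]
Then $\|\beta_R\|_1\lesssim\theta_R|R|$. By \eqref{mass}, each of the other inputs of $U_R$ has mass $O(|R|)$ on $3R$. Decompose $U_R=\sum_{a=0}^3U_R^a$ according to Lemma \ref{lem:split}. The size of the kernels gives
\begin{equation}\label{size}
|U_R^a|\lesssim\theta_R\one_{3R},\qquad|U_R^0|\lesssim\omega(\delta)\theta_R\one_{3R}.
\end{equation}
Since $s$ is fixed, each $Q\in\cQ$ belongs to $\cQ_R$ for at most $3^n$ cubes $R$. Therefore, for every cube $P$,
\begin{equation}\label{carleson}
\sum_{R\in\cT,\ 3R\subset P}\theta_R|R|\lesssim|P|.
\end{equation}
For the same reason, $\sum_R\theta_R\int_{3R}|\varphi|\lesssim\sum_{Q\in\cQ}\int_QM\varphi$. By duality,
\begin{equation}\label{Lq}
\Big\|\sum_{R\in\cT}\theta_R\one_{3R}\Big\|_p\lesssim|Q_0|^{1/p},\qquad1<p<\infty.
\end{equation}
This takes care of $U_R^0$. We will prove that
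\begin{equation}\label{L1}
\Big\|\sum_{R\in\cT}U_R^a\Big\|_1\lesssim(s\delta)^{1/2}|Q_0|,\qquad a=1,2,3.
\end{equation}
By \eqref{size} and \eqref{Lq}, the same sums have $L^{2q}$ norm $O(|Q_0|^{1/(2q)})$. The proposition then follows from H\"older's inequality. Below, $\ell(R)=2^j$.

\medskip
\noindent\textit{The smooth part.}
Each $b_{i,Q}$ with $Q\in\cQ_R$ has mean zero and is supported in a cube of side $2^{j-s}$. By Lemma \ref{lem:split}(b),
\[|U_R^1|\lesssim2^{-s}\delta^{-11}\theta_R\one_{3R}\lesssim\delta\,\theta_R\one_{3R}.\]
Now \eqref{carleson} gives \eqref{L1} for $a=1$.

\medskip
\noindent\textit{The part with thin support.}
If $K_j^2(x-Y)\neq0$, then $|x-c(Y)|\leq2\delta2^j$ or $\rho(Y)\leq2\delta2^j$. In the first case, for fixed $Y$, the point $x$ lies in a set of measure $O(\delta|R|)$. In the second case, choose $l\neq i$. Then $|y_l-y_i|\leq4\delta2^j$, and $y_i$ lies in a cube of $\cQ$ of side $2^{j-s}\lesssim\delta2^j$. By \eqref{ball}, the $l$th input has mass $O(\delta|R|)$ on this ball.

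In either case we gain a factor $\delta$ over the trivial bound, so $\|U_R^2\|_1\lesssim\delta\,\theta_R|R|$. With \eqref{carleson} this gives \eqref{L1} for $a=2$.

\medskip
\noindent\textit{The main part: nearby scales.}
By \eqref{ball}, the right side of \eqref{diag} with $\beta=\beta_R$ is $O(\delta\,\theta_R|R|^{3-2m})$. Minkowski's inequality in the other $m-1$ variables yields
\[\|U_R^3\|_2^2\lesssim\delta\,\theta_R|R|.\]
Put $S_j=\sum_{R\in\cT,\ \ell(R)=2^j}U_R^3$. The supports in this sum have bounded overlap, so \eqref{carleson} gives $\sum_j\|S_j\|_2^2\lesssim\delta|Q_0|$. For each $j$, there are $O(s)$ integers $j'$ with $\delta^32^j<2^{j'}\leq2^j$. Hence
\begin{equation}\label{near}
\sum_{\delta^32^j<2^{j'}\leq2^j}|\langle S_j,S_{j'}\rangle|\lesssim s\delta|Q_0|.
\end{equation}

\medskip
\noindent\textit{The main part: distant scales.}
Suppose that $\ell(R')\leq\delta^3\ell(R)$. We integrate Lemma \ref{lem:split}(d) against the absolute values of all the inputs and obtain
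\[|\langle U_R^3,U_{R'}^3\rangle|\lesssim\delta|R|^{-m}|R'|^{1-m}\cdot\theta_R|R|^m\cdot\theta_{R'}|R'|^m=\delta\,\theta_R\theta_{R'}|R'|.\]
The inner product vanishes unless $3R'\subset9R$. Applying \eqref{carleson} first in $R'$ and then in $R$, we find
\begin{equation}\label{far}
\sum_{2^{j'}\leq\delta^32^j}|\langle S_j,S_{j'}\rangle|\lesssim\delta\sum_{R\in\cT}\theta_R|R|\lesssim\delta|Q_0|.
\end{equation}
By \eqref{near} and \eqref{far}, $\|\sum_jS_j\|_2^2\lesssim s\delta|Q_0|$. This sum vanishes outside $3Q_0$, so \eqref{L1} holds for $a=3$.
\end{proof}

\section{Correlation estimates}\label{sec:kernel}

It remains to prove Lemma \ref{lem:split}.

\subsection{The decomposition}
Let $\tilde a_j$ be a smooth mollification of $a_j$ at scale $\delta$. Then $|a_j-\tilde a_j|\leq\omega(\delta)$ and $|\nabla\tilde a_j|\lesssim\delta^{-1}$, and $\tilde a_j$ is supported in $\{\frac1{10}\leq|Y|\leq\frac23\}$.

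Next we write $H_j=H_j^\flat+H_j^\sharp$. If $n\geq2$, put $\varepsilon=\delta^4$ and
\[H_j^\flat(u)=\frac1\varepsilon\int_0^\varepsilon H_j(u-t)\,dt,\qquad\Gamma_j(u)=\int_0^\varepsilon\Big(1-\frac t\varepsilon\Big)H_j(u-t)\,dt.\]
The function $\Gamma_j$ is Lipschitz, and
\begin{equation}\label{primitive}
\Gamma_j'=H_j^\sharp\quad\text{a.e.},\qquad|\Gamma_j|\leq\delta^4.
\end{equation}
If $n=1$, put $H_j^\flat=H_j$ when $|\lambda|2^j\leq\delta^{-11}$, and $H_j^\flat=0$ otherwise. In all cases, $H_j^\flat$ has Lipschitz constant $O(\delta^{-11})$ on $[\frac1{100},1]$.

Let $\chi$ be smooth with $0\leq\chi\leq1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put $\chi_\delta(Z)=\chi(|c(Z)|/\delta)\chi(\rho(Z)/\delta)$. For $a=0,1,2,3$, we define $2^{mnj}K_j^a(2^jZ)$ to be, respectively,
\[H_j\cdot(a_j-\tilde a_j),\qquad H_j^\flat\tilde a_j,\qquad H_j^\sharp\tilde a_j(1-\chi_\delta),\qquad H_j^\sharp\tilde a_j\chi_\delta.\]
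Here $H_j$, $H_j^\flat$ and $H_j^\sharp$ are evaluated at $|Z|^2$, and the other factors at $Z$. The size and support properties and (a)--(c) are immediate.

To prove (d), rescale $x$, $Y$ and $Y'$ by $2^{j'}$, and put $L=2^{j-j'}$. We must show that $|I|\lesssim\delta$, where
\begin{gather*}
I=\int_{\R^n}H_j^\sharp(L^{-2}|x-Y|^2)\,\overline{H_{j'}^\sharp(|x-Y'|^2)}\,B(x)\,dx,\\
B(x)=(\tilde a_j\chi_\delta)\big(L^{-1}(x-Y)\big)\,\overline{(\tilde a_{j'}\chi_\delta)(x-Y')}.
\end{gather*}
Write $c,\rho$ for $c(Y),\rho(Y)$, and $c',\rho'$ for $c(Y'),\rho(Y')$. The hypothesis is now that either $L=1$ and $|c-c'|\geq\delta$, or $L\geq\delta^{-3}$. We may assume $B\not\equiv0$. We have $|B|\leq1$ and $|\nabla B|\lesssim\delta^{-1}$. On the support of $B$,
\begin{equation}\label{suppB}
\begin{gathered}
\delta L\leq|x-c|\leq L,\qquad\delta L\leq\rho\leq L,\qquad|x-Y|\geq L/10,\\
|x-c'|\leq1,\qquad\delta\leq\rho'\leq1,\qquad|x-Y'|\geq1/10.
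\end{gathered}
\end{equation}

\subsection{$n\geq2$}
Let $D=|c-c'|$. If $L\geq\delta^{-3}$, then $D\geq\delta L-1$ by \eqref{suppB}. So $D\geq\delta$ in both cases. Put $e=(c-c')/D$, and write $x-c'=te+z$ with $z\perp e$. Then $x-c=(t-D)e+z$. For $z\neq0$ define the vector field
\[W(x)=\frac1{2D}\,e+\frac{D-t}{2D|z|^2}\,z.\]
A direct calculation gives
\begin{equation}\label{field}
W\cdot\nabla|x-c|^2=0,\qquad W\cdot\nabla|x-c'|^2=1,\qquad\operatorname{div}W=\frac{(n-3)(D-t)}{2D|z|^2}.
\end{equation}

Let $B_1=B\,\chi(|z|/\delta)$. Then $\|B-B_1\|_1\lesssim\delta^{n-1}\leq\delta$. On the support of $B_1$ we have $|t|\leq1$ and $|z|\geq\delta$. There $|W|\lesssim\delta^{-2}$ and $|\operatorname{div}W|\lesssim\delta^{-3}$, and consequently
\[|\operatorname{div}(B_1W)|\lesssim\delta^{-3}.\]

By \eqref{pyth}, the first factor in $I$ is $\Phi(|x-c|^2)$ for a measurable function $\Phi$ with $|\Phi|\leq2$. Put $G(x)=\overline{\Gamma_{j'}(m|x-c'|^2+\rho'^2)}$. The first identity in \eqref{field} implies
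\[\int\Phi(|x-c|^2)\operatorname{div}(GB_1W)\,dx=0.\]
For smooth $\Phi$ this is the divergence theorem. The general case follows by mollifying $\Phi$ and using dominated convergence.

By \eqref{primitive} and \eqref{field}, $W\cdot\nabla G=m\,\overline{H_{j'}^\sharp(|x-Y'|^2)}$ almost everywhere. Therefore
\[|I|\lesssim\delta+\int|G|\,|\operatorname{div}(B_1W)|\,dx\lesssim\delta+\delta^4\delta^{-3}\lesssim\delta.\]

\subsection{$n=1$}
Put $\mu=\lambda2^{j'}$. If $|\mu|\leq\delta^{-11}$, then $H_{j'}^\sharp=0$ and there is nothing to prove. Otherwise
\[I=\int e^{i\Psi(x)}B(x)\,dx,\qquad\Psi(x)=\mu\big(|x-Y|-|x-Y'|\big).\]
Let $\gamma(t)=t(1+t^2)^{-1/2}$. By \eqref{pyth},
\begin{equation}\label{deriv}
\frac d{dx}|x-Y|=\sqrt m\,\gamma\Big(\frac{\sqrt m\,(x-c)}\rho\Big),\qquad\frac{d^2}{dx^2}|x-Y|=\frac{m\rho^2}{|x-Y|^3}\leq\frac m{|x-Y|}.
\end{equation}
The same formulas hold for $Y'$.

\medskip
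\noindent\textit{Equal scales.}
Suppose that $L=1$ and $|c-c'|\geq\delta$. Consider the affine function
\[A(x)=\frac{x-c}\rho-\frac{x-c'}{\rho'}.\]
It satisfies $|A(c)|\geq\delta$, and its slope is at most $\delta^{-1}$ in absolute value. The set where $|x-c|\leq1$ and $|A(x)|\leq2\delta^2$ has measure at most $8\delta$. Indeed, it is empty if the slope is at most $\delta/2$ in absolute value, and otherwise it lies in an interval of length at most $8\delta$. Hence $B_1=B\,\chi(|A|/\delta^2)$ satisfies
\[\|B-B_1\|_1\lesssim\delta,\qquad|B_1'|\lesssim\delta^{-3}.\]

We have $\gamma'(t)\gtrsim\delta^3$ for $|t|\leq\sqrt m/\delta$. So \eqref{suppB} and \eqref{deriv} show that, on the support of $B_1$,
\[|\Psi'|\gtrsim|\mu|\delta^3|A|\geq|\mu|\delta^5,\qquad|\Psi''|\lesssim|\mu|.\]
One integration by parts gives
\[|I|\lesssim\delta+\frac{\delta^{-3}}{|\mu|\delta^5}+\frac{|\mu|}{(|\mu|\delta^5)^2}\lesssim\delta.\]

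\medskip
\noindent\textit{Distant scales.}
Suppose that $L\geq\delta^{-3}$, and work on the interval $[c'-1,c'+1]$, which contains the support of $B$. There $|x-Y'|\lesssim1$, so the second derivative of $|x-Y'|$ is at least a constant multiple of $\delta^2$. If $\delta_0$ is small, then also $|x-Y|\geq L/10-2\sqrt m\geq L/20$ on this interval. Thus the second derivative of $|x-Y|$ is $O(\delta^3)$.

After decreasing $\delta_0$ once more, we obtain $|\Psi''|\gtrsim|\mu|\delta^2\geq\delta^{-9}$ on the whole interval. By van der Corput's lemma,
\[|I|\lesssim\delta^{9/2}\big(\|B\|_\infty+\|B'\|_1\big)\lesssim\delta.\]
This proves Lemma \ref{lem:split}, and with it Theorems \ref{thm:sparse}, \ref{thm:BR} and \ref{thm:radial}. \qed

\end{document}
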